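\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\ii}{\iota}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\re}{Re}

\title[From GUE corners to the arctic curve]{From the GUE-corners process to the arctic curve\\ in a ferroelectric six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundary-weighted six-vertex model introduced by Dimitrov. He showed, under a restriction on the weights, that the holes in its first $k$ columns converge to the GUE-corners process when $k$ is fixed and the size parameter $M$ grows. We remove the restriction, and then let $k$ grow with $M$. We find the entire lower boundary of the disordered region and prove that its fluctuations are Tracy--Widom, for the optimal range of $k$. We prove the same for the upper boundary when $k$ is at most a small multiple of $M$. In particular, the model has macroscopic frozen regions, and the GUE-corners process sits at a point where two of them meet.
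\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We begin with some background. The model and the theorems are stated in Section \ref{S1.2}.

\subsection{Preface}
A large six-vertex configuration typically splits into frozen and disordered regions, separated by an arctic curve. By analogy with random tilings one expects the GUE-corners process at the turning points, where this curve touches the boundary, and the Tracy--Widom distribution at its other points.

Much of this picture is known for domain wall boundary conditions. Gorin \cite{Gor} obtained the GUE-corners process for uniform weights, and Gorin and Liechty \cite{GL} did so for all $\Delta<1$. The arctic curve was predicted in \cite{CP,CS} and established for uniform weights by Aggarwal \cite{Agg}. For weights with $c\ge\max(a,b)$ it was recently established by Mucciconi and Vijay \cite{MV} and by Liao and Zhang \cite{LZ}, and the latter paper also proves convergence to the Airy line ensemble. These proofs of the arctic curve use a monotonicity of the Gibbs measures that is not available in the ferroelectric regime $\Delta>1$. In that regime the Tracy--Widom law is known in a different role: it describes the height function of the stochastic six-vertex model inside the disordered cone \cite{BCG}.

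Building on \cite{BP}, Dimitrov \cite{D} introduced a ferroelectric model with a weighted top boundary, depending on parameters $s,u,v$ and an integer $M$. His main result \cite[Theorem 1.3]{D} assumes $u<(s+s^3)/2$ and states that the holes in a fixed number of columns converge to the GUE-corners process. He left open whether macroscopic frozen regions exist and whether the limit is located at a turning point, because the relevant formulas contain a growing number of contour integrals. Dimitrov and Rychnovsky \cite{DR} found a second GUE-corners process in a fixed number of rows at the bottom of the model, and conjectured a phase diagram. We know of no asymptotic result for this model beyond a bounded number of rows or columns.

In this paper we prove the theorem of \cite{D} for all weights, and extend its conclusion about the extreme holes to columns at a macroscopic distance from the boundary.

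\subsection{Problem statement and main results}\label{S1.2}
Fix $u>s>1$ and $v\in(0,u^{-1})$, and put $q=s^{-2}$ and $w=v^{-1}$, so that $s<u<w$. We will use the functions
\[
\beta(x,y)=\frac{x-y}{x-qy},\qquad \ell(x,y)=\frac{(1-q)xy}{(x-y)(x-qy)}=x\partial_x\log\beta=-y\partial_y\log\beta .
\]
A vertex has type $(i_1,j_1;i_2,j_2)$ if these are the numbers of paths on its bottom, left, top and right edges. We need three sets of weights; in the last one $\beta=\beta(x,y)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
&(0,0;0,0)&(1,1;1,1)&(0,1;0,1)&(1,0;1,0)&(0,1;1,0)&(1,0;0,1)\\ \hline
\mathsf w_u&1&\frac{u-s^{-1}}{1-su}&\frac{u-s}{1-su}&\frac{1-s^{-1}u}{1-su}&\frac{1-s^{-2}}{1-su}&\frac{(1-s^2)u}{1-su}\\
\mathsf w^c_v&1&\frac{v-s^{-1}}{1-sv}&\frac{v-s}{1-sv}&\frac{1-s^{-1}v}{1-sv}&\frac{1-s^{2}}{1-sv}&\frac{(1-s^{-2})v}{1-sv}\\
R_{x,y}&1&1&\beta&q\beta&1-\beta&1-q\beta
\end{array}
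\]
Let $\mathsf G^c_{\lambda/\mu}$ be the total $\mathsf w^c_v$-weight of the edge-disjoint families of up-right paths in $M$ rows that enter from below at the positions $\mu$ and leave through the top at the positions $\lambda$. Now consider edge-disjoint families $\omega$ of $N$ up-right paths in $\mathbb Z_{\ge0}\times\{1,\dots,N\}$, one entering each row from the left, that leave through the top at positions $\lambda(\omega)$. The measure of \cite{D} is
\begin{equation}\label{model}
\PP^{N,M}_{u,v}(\omega)\ \propto\ \prod_{i,j}\mathsf w_u(\omega(i,j))\sum_{\mu_1>\dots>\mu_N\ge1}(-s)^{|\mu|}\,\mathsf G^c_{\lambda(\omega)/\mu},
\end{equation}
where $|\mu|=\sum_i\mu_i$. By \cite[Sections 2.2 and 2.3]{D} these are probability measures, and they are consistent as $N$ varies. They thus define one measure $\PP$ on the quadrant, which depends on $M$. Column $0$ is deterministic and we discard it.

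Row $y$ is a \emph{hole} of column $k$ if the edge from $(k,y)$ to $(k+1,y)$ is empty. We will see that column $k$ almost surely has exactly $k$ holes $Y^k_1<\dots<Y^k_k$. Let $X^k$ be the lowest row that is not a hole of column $k$.

The \emph{GUE-corners process} $(\lambda^j_i)_{1\le i\le j\le k}$ consists of the increasingly ordered eigenvalues of the top-left $j\times j$ corners of a random Hermitian matrix $H$ with density proportional to $e^{-\operatorname{Tr}H^2/2}$. Put
\[
A(z)=\frac{\ell(w,z)}{\ell(u,z)},\qquad a=A(s),\qquad c=\Big(\frac{-sA'(s)}{\ell(u,s)}\Big)^{1/2},\qquad \kappa_*=\frac{\ell(w,u)}{\ell(u,s)} .
\]

\begin{theorem}\label{T1}
Let $u>s>1$ and $v\in(0,u^{-1})$ be arbitrary and fix $k$. As $M\to\infty$, the array $\big((Y^j_i-aM)/(c\sqrt M)\big)_{1\le i\le j\le k}$ converges weakly to the GUE-corners process.
\end{theorem}

\begin{remark}
In a strip of height $N$ the entries exceeding $N$ are replaced by $\infty$. So Theorem \ref{T1} holds for $\PP^{N,M}_{u,v}$ exactly when $(N-aM)/\sqrt M\to\infty$. In the notation of \cite[Section 4.2]{D} we have $c^2=G''(s)/b_1^2$. The constant printed in the arXiv version of \cite{D} differs from this through a factor $2$ and a misprint in $G''(s)$. The value given here can be checked on the case $k=1$ of (\ref{gen}) below.
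\end{remark}

To treat growing $k$ we introduce the functions
\[
h_+(z)=\frac{M\ell(w,z)+k\ell(s,z)}{\ell(u,z)},\quad
h_-(z)=\frac{M\ell(w,z)-k\ell(z,s)}{\ell(u,z)},\quad
h_0(z)=\frac{k\ell(z,s)-M\ell(w,z)}{\ell(z,u)}
\]
on the intervals $(0,s)$, $(s,u)$ and $(u,w)$ respectively. In the range of $k$ where it is used below, each $h_\bullet$ has a unique critical point $z_c$ in its interval. Writing $\ell_c$ for the value of its denominator at $z_c$, we set
\[
m_\bullet=h_\bullet(z_c),\qquad \sigma_\bullet=\Big(\frac{z_c^2\,|h_\bullet''(z_c)|}{2\ell_c^2}\Big)^{1/3}.
\]
Then $m_\bullet=M\mathfrak y_\bullet(k/M)$ for an algebraic function $\mathfrak y_\bullet$, and $\sigma_\bullet$ is $M^{1/3}$ times a function of $k/M$. Let $F_2$ be the GUE Tracy--Widom distribution. Our main result is the following.

\begin{theorem}\label{T2}
Let $u>s>1$ and $v\in(0,u^{-1})$ be arbitrary. There is $\kappa_0=\kappa_0(s,u,v)>0$ such that the following holds whenever $M\to\infty$ and $k=k(M)\to\infty$.
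\begin{enumerate}
\item[(a)] If $(\kappa_*M-k)/\sqrt M\to\infty$, then $(m_--Y^k_1)/\sigma_-$ converges weakly to $F_2$.
\item[(b)] If $(k-\kappa_*M)/\sqrt M\to\infty$, then $(m_0-X^k)/\sigma_0$ converges weakly to $F_2$.
\item[(c)] If $k\le\kappa_0M$, then $(Y^k_k-m_+)/\sigma_+$ converges weakly to $F_2$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) describe the whole lower boundary of the disordered region, and their hypotheses cannot be relaxed. For bounded $k$ the limit is the one in Theorem \ref{T1}. For $k=\kappa_*M+O(\sqrt M)$, which is the window studied in \cite{DR}, the scales $\sigma_-$ and $\sigma_0$ stay bounded by (\ref{nearu}), so the limit cannot be continuous.

The two theorems combine into a GUE approximation that is uniform in $k$, and they locate the frozen regions.

\begin{corollary}\label{C}
\textup{(i)} Let $\kappa<\kappa_*$ and $\Lambda_k=k^{1/6}(\lambda^k_k-2\sqrt k)$. As $M\to\infty$, the Kolmogorov distance between $(m_--Y_1^k)/\sigma_-$ and $\Lambda_k$ tends to $0$ uniformly over $1\le k\le\kappa M$. The same holds for $(Y^k_k-m_+)/\sigma_+$, uniformly over $1\le k\le\kappa_0M$.

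\textup{(ii)} Rescale the quadrant by $1/M$, and fix a compact subset of one of the regions
\[
\{0<x<\kappa_*,\ y<\mathfrak y_-(x)\},\qquad\{x>\kappa_*,\ y<\mathfrak y_0(x)\},\qquad\{0<x<\kappa_0,\ y>\mathfrak y_+(x)\}.
\]
With probability tending to $1$, all its vertices have type $(0,1;0,1)$, $(0,0;0,0)$ or $(1,1;1,1)$ respectively. Moreover $\mathfrak y_\pm(x)=a\pm2c\sqrt x+O(x)$ as $x\to0$, so the first and third regions meet at $(0,a)$.
\end{corollary}

\begin{remark}
Unlike (a) and (b), part (c) is not proved in its expected range. We expect it to hold as long as $k/M$ stays below $s^2(w-u)/(w^2(u-s))$, the value at which $z_c$ reaches $0$, but our contour estimates do not go that far. Also, Theorem \ref{T2} concerns one-point distributions only.
\end{remark}

We now describe the ideas behind Theorem \ref{T2}. The measure $\PP$ is a stochastic six-vertex model conditioned on a rare event. We do not compute the probability that a corner is frozen. Instead we average the frozen boundary state with nearby states, using weights that every vertex preserves. This changes the probability only by a boundary term, and it produces a single coefficient of a Macdonald difference operator. Related sums occur in \cite{D}, and in the $q$-moment formulas of \cite{BP,Bor}.

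The coefficient is the constant term of a Fredholm determinant, in the spirit of \cite{BO}. Its kernel has poles at $z'=qz$, and a steepest descent contour may well cross its own dilate by $q$. This is the source of the assumption $u<(s+s^3)/2$ in \cite{D}. We remove these poles with Hermite's interpolation formula \cite{Wal}.

\subsection{Outline}
Section \ref{S2} rewrites $\PP$ in terms of stochastic weights. Section \ref{S3} compares the probabilities of interest with Macdonald sums, and Section \ref{S4} finds the asymptotics of those sums. The main results are proved in Section \ref{S5}. The positive constants $C,c_0$ may change from line to line, but do not depend on $k,n,M$. We write $\ii=\sqrt{-1}$, and $[n]=\{1,\dots,n\}$. In a list of arguments, $u^n$ stands for $n$ copies of $u$.

\section{Measures on up-right paths}\label{S2}

The goal of this section is a formula for the marginal of $\PP$ on a rectangle. Put
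\[
\phi(z)=\beta(w,z)^M,\qquad g(z)=\beta(z,s)^k,\qquad b=\beta(u,s),\qquad b'=\beta(w,u).
\]

\subsection{Stochastic weights}
We attach a rapidity to each line, and use the weights $R_{x,y}$ where a horizontal line of rapidity $x$ meets a vertical line of rapidity $y$. For given inputs these weights sum to $1$, and they are positive if $x>y>0$. They satisfy the Yang--Baxter equation: moving a line across the crossing of two other lines does not change any partition function (see, e.g., \cite{GN}).

We number lines from the bottom right to the top left. A vertex is then a crossing of two neighbouring lines, and the upper incoming line is the horizontal one. A state of $l$ lines is recorded by the set $J\subset[l]$ of its \emph{empty} positions.

Take $l$ lines with rapidities $\x=(x_1,\dots,x_l)$ in state $J$. Let $M$ occupied lines of rapidity $w$ start above them and cross all of them. Denote by $G_J(\x)$ the total weight of the outcomes in which these $M$ lines are all occupied at the end. Occupied lines at the top of the list $\x$ can be deleted without changing $G_J$. Lines that cross only empty lines can only lose paths, and so
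\begin{equation}\label{Gbase}
G_{[r]}(\x)=\phi(x_1)\cdots\phi(x_r).
\end{equation}

\subsection{Projections of $\PP$}
Let $\omega$ be a configuration in $[k]\times[n]$ with occupied left boundary and empty bottom boundary. Write $W_{\mathbf z}(\omega)$ for its stochastic weight when the rows have rapidity $u$ and the columns have rapidities $z_1,\dots,z_k$, and let $W=W_{(s,\dots,s)}$. Its outgoing state $J(\omega)\subset[n+k]$ has $k$ elements, with the rows occupying the positions $[n]$. Moving the $M$ lines of rapidity $w$ through the rectangle and applying (\ref{Gbase}), we get
\begin{equation}\label{total}
\sum_\omega W_{\mathbf z}(\omega)\,G_{J(\omega)}(u^n,z_k,\dots,z_1)=\prod_{j=1}^k\phi(z_j).
\end{equation}

\begin{lemma}\label{Lproj}
The probability that the configuration in $[k]\times[n]$ equals $\omega$ is
\[
\PP(\omega)=\phi(s)^{-k}\,W(\omega)\,G_{J(\omega)}(u^n,s^k).
\]
\end{lemma}

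\begin{proof}
The argument follows the proof of the Cauchy identity in \cite{BP}. From the table of weights,
\begin{align*}
\mathsf w_u(i_1,j_1;i_2,j_2)&=(-s)^{-j_1}s^{i_1-i_2}R_{u,s}(i_1,j_1;i_2,j_2),\\
\mathsf w^c_v(i_1,j_1;i_2,j_2)&=\beta(w,s)^{-1}(-s)^{j_1}s^{i_2-i_1}R_{w,s}(i_2,1-j_1;i_1,1-j_2).
\end{align*}
Take $N=n$ in (\ref{model}). Turn the $M$ rows of $\mathsf G^c_{\lambda/\mu}$ upside down, complement their horizontal edges, and place them above the $n$ rows. The powers of $\pm s$ multiply to a constant.

Let $\QQ_L$ be the stochastic model with $L$ columns of rapidity $s$, with $n$ rows of rapidity $u$ below $M$ rows of rapidity $w$, and with occupied left and empty bottom boundary. Let $\QQ_L(\omega,I)$ be the probability of seeing $\omega$ in $[k]\times[n]$ and the state $I$ on the right boundary. We have shown that
\[
\PP(\omega)\ \propto\ \lim_{L\to\infty}\phi(s)^{-L}\,\QQ_L(\omega,[n]).
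\]

To the right of column $L$, let the $w$-rows cross the $u$-rows. Let $\mathcal R(I)$ be the probability that, starting from $I$, they all end occupied. Move these crossings to just after column $k$. The $w$-rows are then the lowest rows, and they must stay occupied through $L-k$ empty columns. Hence
\begin{equation}\label{zip}
\sum_I\QQ_L(\omega,I)\mathcal R(I)=W(\omega)\,G_{J(\omega)}(u^n,s^k)\,\phi(s)^{L-k}\qquad(L\ge k).
\end{equation}
Only states with at least $M$ paths contribute.

From column to column the state of the rows is a Markov chain. Its transition matrix is triangular, since paths can only move up or exit. The diagonal entry of a state is the product of $\beta(\cdot,s)$ over its occupied rows. As $\beta(u,s)<\beta(w,s)<1$, this entry is less than $\phi(s)$ for every state other than $[n]$ with at least $M$ paths. Such a state can only be reached from states of the same kind, because any move out of $[n]$ loses a path. So the terms $I\ne[n]$ in (\ref{zip}) are $o(\phi(s)^L)$. This proves the lemma up to a constant factor, and (\ref{total}) determines that factor.
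\end{proof}

Let $z_1,\dots,z_k\in(0,u)$ and let $n\to\infty$ in (\ref{total}). In the stochastic model the first $k$ columns almost surely become occupied for good, and $0\le G_J\le1$. In the limit we may therefore keep only the terms with $J(\omega)\subset[n]$, and for these $G_{J(\omega)}$ does not depend on $\mathbf z$. Such configurations are encoded by finite arrays $Y=(Y_i^j)_{i\le j\le k}$. The choice $z_j=s$ shows that $Y$ is $\PP$-almost surely finite, and a general choice gives
\begin{equation}\label{gen}
\mathbb E\Big[\frac{W_{\mathbf z}(Y)}{W(Y)}\Big]=\prod_{j=1}^k\frac{\phi(z_j)}{\phi(s)} .
\end{equation}

\section{Observables from Macdonald sums}\label{S3}

In this section we approximate the distribution functions of $Y_1^k$, $X^k$ and $Y^k_k$ by explicit symmetric sums.

\subsection{Definition of the observables}
For $\x=(x_1,\dots,x_l)$ and a function $f$ holomorphic near the $x_i$, let
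\[
E_r(\x;f)=\sum_{J\subset[l],\,|J|=r}\ \prod_{i\notin J,\,j\in J}\frac{x_i-qx_j}{x_i-x_j}\ \prod_{j\in J}f(x_j).
\]
Expanding $\det[x_i^{j-1}(1+\tau q^{j-1}f(x_i))]$ into Vandermonde determinants gives
\begin{equation}\label{Mac}
\mathcal D(\tau):=\sum_r\tau^rq^{\binom r2}E_r(\x;f)=\det\Big(p(z)\mapsto p(z)+\tau f(z)p(qz)\ \bmod\ \prod_i(z-x_i)\Big),
\end{equation}
where the map acts on polynomials of degree less than $l$. In particular $E_r$ extends continuously to coinciding $x_i$. Define
\[
\cE_-(n)=\frac{b^{nk}}{\phi(s)^k}\,E_k(u^n,s^k;\phi),\qquad
\cE_+(n;\chi)=\frac{b^{nk}}{(\chi(s)\phi(s))^k}\,E_k\Big(u^n;\frac{\chi\phi}{g}\Big).
\]
Let $\cE_0(n)$ be obtained from $\cE_-(n)$ by the substitution
\begin{equation}\label{mirror}
(s,u,w,k,M)\longmapsto(w^{-1},u^{-1},s^{-1},M,k),
\end{equation}
with $q$ unchanged. Finally, fix a small positively oriented circle $\Gamma$ around $qs$, and put $\chi_\xi(z)=1/\beta(\xi,z)$ for $\xi\in\Gamma$.

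\begin{proposition}\label{Psand}
For all $k,n,M\ge1$, with $n\ge k$ in (\ref{sand+}), we have
\begin{align}
0&\le\cE_-(n)-\PP(Y^k_1>n)\le C\sum_{y\le n}q^{(n-y)/2}\,\PP(Y_1^k=y),\label{sand-}\\
0&\le\cE_0(n)-\PP(X^k>n)\le C(b')^{M/2}+C\sum_{y\le n}(b')^{(n-y)/2}\,\PP(X^k=y),\label{sand0}\\
0&\le\cE_+(n;1)-\PP(Y^k_k\le n)\le\frac1{q-1}\oint_\Gamma\cE_+(n;\chi_\xi)\,\frac{d\xi}{2\pi\ii\,\xi}.\label{sand+}
\end{align}
\end{proposition}

The proof is given in Section \ref{S3.3}.

\subsection{Symmetrization}
Let $s_i$ exchange the positions $i$ and $i+1$. Call a family of weights $\nu(J;\x)$ on the $r$-element subsets of $[l]$ \emph{exchangeable} if, for every $i$, crossing the lines $i$ and $i+1$ turns $\nu(\cdot\,;s_i\x)$ into $\nu(\cdot\,;\x)$. Let $J^*=\{l-r+1,\dots,l\}$.

\begin{lemma}\label{Lsym}
If $\nu$ is exchangeable, then for every $M\ge0$ and generic $\x$,
\[
\sum_J\nu(J;\x)G_J(\x)=\sum_J\nu(J^*;\x_{J^c},\x_J)\prod_{i\notin J,\,j\in J}\frac{x_i-qx_j}{x_i-x_j}\ \prod_{j\in J}\phi(x_j).
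\]
\end{lemma}

\begin{proof}
A crossing placed before the $w$-lines can be moved behind them, where its weights sum to $1$. Hence the left side is symmetric in $\x$. For the same reason, if $i\in J$ and $i+1\notin J$, then
\[
G_J(s_i\x)=\beta(x_i,x_{i+1})\,G_{s_iJ}(\x)+(1-\beta(x_i,x_{i+1}))\,G_J(\x).
\]
Starting from (\ref{Gbase}), induction gives $G_J=\sum_Ic_{J,I}(\x)\prod_{i\in I}\phi(x_i)$ with coefficients independent of $M$. Apart from $I=J$, only sets with a smaller sum of elements than $J$ occur, and
\[
c_{J,J}=\prod_{i\notin J,\ j\in J,\ i<j}\beta(x_i,x_j)^{-1}.
\]
So the coefficient of $\prod_{j\in J^*}\phi(x_j)$ in the left side is $\nu(J^*;\x)c_{J^*,J^*}$, as claimed. For generic $\x$ the products $\prod_{i\in I}\phi(x_i)$ are linearly independent functions of $M$. The other coefficients therefore follow by symmetry.
\end{proof}

To build exchangeable families, define
\[
Q(I,J)=\mathbf 1_{I\subset J}\;q^{\#\{(j,i)\,:\ j\in J\setminus I,\ i\notin J,\ j<i\}} .
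\]
This is a form of Sch\"utz's duality function \cite{Sch}, and it commutes with every crossing. To see this, note that a crossing preserves the number of pairs that involve a position outside the two crossing lines, so it suffices to consider $l=2$. There the claim amounts to stochasticity, together with the fact that the weights $q,1$ on the states $\{1\},\{2\}$ are stationary. In particular $\nu_r(J):=Q(\varnothing,J)=:q^{\inv J}$, for $|J|=r$, is exchangeable.

Let $\A$ be the transfer matrix of $k$ columns of rapidity $s$ that are empty at both ends. By the Yang--Baxter equation, $\nu_r\A$ is exchangeable, and so is the restriction of $\nu_{r}\A Q$ to sets of size $r+1$. Since $Q$ commutes with a whole rectangle of $l$ rows and $k$ columns, we also have
\begin{equation}\label{dual}
(\nu_r\A)(J)=\sum_\omega W(\omega)\,Q(J(\omega)\cap[l],J)\qquad(|J|=r),
\end{equation}
where the rows in $W$ now have rapidities $\x$. Paths only move up, so $(\nu_r\A)(J^*)=\prod_{i\le l-r}g(x_i)$. Lemma \ref{Lsym} thus gives
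\begin{equation}\label{AG}
\sum_J(\nu_r\A)(J)\,G_J(\x)=\sum_{|J|=r}\ \prod_{i\notin J,\,j\in J}\frac{x_i-qx_j}{x_i-x_j}\ \prod_{i\notin J}g(x_i)\prod_{j\in J}\phi(x_j).
\end{equation}
For $M=0$ this is a formula for the total mass of $\nu_r\A$.

\subsection{Proof of Proposition \ref{Psand}}\label{S3.3}

\begin{proof}[Proof of (\ref{sand-})]
By Lemma \ref{Lsym},
\[
\cE_-(n)=b^{nk}\phi(s)^{-k}\sum_Jq^{\inv J}G_J(u^n,s^k).
\]
The term $J=J^*$ equals $\PP(Y_1^k>n)$ by Lemma \ref{Lproj}. Any other $J$ has $d\ge1$ empty rows $i_1<\dots<i_d$ and $d$ occupied columns $j_1<\dots<j_d$. Let $\omega_J$ be the configuration whose only turns are upward turns at the vertices $(j_e,i_e)$, $e\in[d]$. It has outgoing state $J$ and no vertex of type $(1,0;1,0)$, so $W(\omega_J)\ge b^{nk}(1-b)^d$. The term $J$ is therefore at most $q^{\inv J}(1-b)^{-d}\PP(\omega_J)$. Since $\inv J\ge\max(d^2,n-i_1)$, this is at most $Cq^{(n-i_1)/2}\PP(\omega_J)$. The events $\omega_J$ are disjoint, and $Y_1^k=i_1$ on $\omega_J$.
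\end{proof}

\begin{proof}[Proof of (\ref{sand0})]
Take $\x=(u^n,w^M)$ and $r=n$, and compute the total mass of $\nu_n\A$ both from (\ref{dual}) and from (\ref{AG}). Since $\beta(x,y)=\beta(y^{-1},x^{-1})$, the result is
\[
\cE_0(n)=(b')^{nM}\phi(s)^{-k}\sum_I\QQ_k(I)\binom{n+M-|I|}{M}_{\!q}.
\]
The Gaussian binomial coefficient is bounded, and it vanishes unless $I$ has at least $M$ paths. By (\ref{zip}) with $L=k$ and Lemma \ref{Lproj}, the numbers $\phi(s)^{-k}\QQ_k(I)\mathcal R(I)$ form a probability measure, under which $I\cap[n]$ has the law of the holes of column $k$ in $[n]$. As $\mathcal R([n])=(b')^{nM}$, the term $I=[n]$ equals $\PP(X^k>n)$. Every other contributing state has a lowest occupied row $y\le n$, and it remains to show that
\begin{equation}\label{Rlow}
(b')^{nM}\le C\,(b')^{\min(n-y,M)/2}\,\mathcal R(I).
\end{equation}

In the rectangle defining $\mathcal R(I)$ the $w$-lines are rows, and the $u$-lines $n,n-1,\dots,1$ are columns, from left to right. If $d\ge0$ rows enter empty, then at least $d$ columns enter occupied. For $e\in[d]$, let the path in the $e$-th occupied column turn into the $e$-th empty row, and allow no other turns. All rows then end occupied. The turns have weight at least $1-b'$, and every other vertex has weight $b'$ or $1$.

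At least $d^2-d$ vertices have weight $1$, namely the remaining crossings of the matched rows and columns. Also at least $\min(n-y,M)$ vertices have weight $1$. Indeed, if the last occupied column is matched, we may take the $n-y$ vertices to the left of its turn, and otherwise we may take its own $M$ vertices. Hence
\[
\mathcal R(I)\ge(1-b')^d\,(b')^{nM-(d^2-d)/2-\min(n-y,M)/2},
\]
which implies (\ref{Rlow}).
\end{proof}

\begin{proof}[Proof of (\ref{sand+})]
Take $\x=u^n$ and write $I(\omega)=J(\omega)\cap[n]$. By (\ref{dual}) and (\ref{AG}),
\begin{equation}\label{E+}
\cE_+(n;1)=\phi(s)^{-k}\sum_\omega W(\omega)\sum_{|J|=k}Q(I(\omega),J)\,G_J(u^n).
\end{equation}
All terms are non-negative, and those with $|I(\omega)|=k$ add up to $\PP(Y_k^k\le n)$ by Lemma \ref{Lproj}. For $|J|=k>|I|$, the definition of $Q$ gives
\[
\sum_{|J'|=k-1}Q(I,J')Q(J',J)=(1+q+\dots+q^{k-|I|-1})\,Q(I,J)\ge Q(I,J).
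\]
So the other terms of (\ref{E+}) add up to at most $\phi(s)^{-k}\sum_{|J|=k}(\nu_{k-1}\A Q)(J)G_J(u^n)$.

We evaluate this sum by Lemma \ref{Lsym}, first for generic $\x$. We have $Q(J',J^*)=1$ for $J'\subset J^*$, and paths only move up. Thus $(\nu_{k-1}\A Q)(J^*)$ equals $\prod_{i\le n-k}g(x_i)$ times the total mass of $\nu_{k-1}\A$ on the top $k$ lines. By (\ref{AG}) that mass is
\[
\sum_{i\in J^*}g(x_i)\prod_{j\in J^*\setminus\{i\}}\frac{x_i-qx_j}{x_i-x_j}
=\frac1{q-1}\oint_\Gamma g(\xi)\prod_{j\in J^*}\chi_\xi(x_j)\,\frac{d\xi}{2\pi\ii\,\xi}.
\]
The equality holds because the residues of the integrand at $0$ and $\infty$ are $1$ and $-1$. Since $g(\xi)=\chi_\xi(s)^{-k}$, letting $\x\to u^n$ in Lemma \ref{Lsym} gives the right side of (\ref{sand+}).
\end{proof}

\section{Asymptotics of the observables}\label{S4}

We now write $\cE_\pm$ as Fredholm determinants and find their limits. This section uses only that $q\in(0,1)$ and $0<s<u<w$, and not the relation $q=s^{-2}$. Its results therefore apply after the substitution (\ref{mirror}) as well. We speak of ``case $-$'' and ``case $+$'', and usually drop the subscript.

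\subsection{Pre-limit formulas}
Put
\[
F_-(z)=\phi(z)\beta(u,z)^{-n}\beta(z,s)^k,\qquad F_+(z)=\chi(z)\phi(z)\beta(u,z)^{-n}\beta(s,z)^k .
\]
Let $\gamma,\gamma'$ be disjoint, piecewise smooth, positively oriented Jordan curves that avoid $qs$, $u/q$ and the points $sq^{-j}$, $j\ge1$. We assume that their interiors $D\ni u$ and $D'\ni s$ meet $\mathbb R$ in intervals, that $qs,w\notin\overline D$, and that $u\notin\overline{D'}$. In case $-$ the interiors are disjoint. In case $+$ we require instead that $\overline{D'}\subset D$, that $s/q\notin\overline{D'}$, and that $\chi$ is holomorphic near $\overline D$ and has no zeros in $\overline{D'}$. Let
\[
B(z)=\frac{z-u}{z-w},\qquad\Theta(z)=B(z)^n\prod_{j=1}^{j_0}(z-sq^{-j})^k,\qquad\Theta_1(z)=(z-s)^k .
\]
Here $j_0=0$ in case $-$, and in case $+$ it is the number of $j\ge1$ with $sq^{-j}\in D$. Define the Hermite kernels
\[
\mathsf k(y,z')=\frac{1-\Theta(z')/\Theta(y)}{y-z'},\qquad \mathsf k_1(y,z')=\frac{1-\Theta_1(z')/\Theta_1(y)}{y-z'} .
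\]
In case $\pm$, let $K_t$ be the operator on $L^2(\gamma)\oplus L^2(\gamma')$ whose kernel with respect to $dz'/(2\pi\ii)$ is
\begin{equation}\label{kernel}
K_t(z,z')=\begin{pmatrix}tF(z)\,\mathsf k(qz,z')&tF(z)\,(z-z')^{-1}\\[3pt]
\mp t^{-1}F(z)^{-1}(z-z')^{-1}&\mp t^{-1}F(z)^{-1}\,\mathsf k_1(z/q,z')\end{pmatrix}.
\end{equation}

\begin{proposition}\label{PFred}
The determinant $\det(I+K_t)$ is a Laurent polynomial in $t$. Its constant term is $\cE_-(n)$ in case $-$ and $\cE_+(n;\chi)$ in case $+$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to finite dimensions.}
Let $V$ be the space of rational functions that vanish at $\infty$ and have poles only at zeros of $\Theta$, of at most the same order. Let $Pf$ be the sum of the principal parts of $f$ in $D$. Define $V'$ and $P'$ in the same way from $\Theta_1$ and $D'$. Then $\mathsf k(\cdot,z')\in V$. If $\Theta f$ is holomorphic near $\overline D$, then
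\[
\oint_\gamma\mathsf k(y,z')f(z')\frac{dz'}{2\pi\ii}=Pf(y).
\]
This is clear for $y\notin\overline D$, and both sides are rational in $y$. The same statements hold for $\mathsf k_1$.

The kernel (\ref{kernel}) is analytic near the contours. So $K_t$ is of trace class, and the determinant is given by its non-zero eigenvalues. The corresponding generalized eigenvectors $(f,f_1)$ lie in the range of $K_t^2$, so $\Theta f$ and $\Theta_1f_1$ are holomorphic near $\overline D$ and $\overline{D'}$ respectively. On such pairs $K_t$ depends on $f_1$ only through $\rho=P'f_1\in V'$. Put
\[
\alpha=Pf,\qquad\psi(z)=\alpha(z)+\rho(z/q),\qquad\Pi(\cdot)=P'(F^{-1}\,\cdot\,).
\]
Then $\det(I+K_t)$ is the determinant of the following finite-rank perturbation of the identity:
\[
(f,\rho)\longmapsto
\begin{cases}
\big(f+tF\psi(q\,\cdot),\ \rho+t^{-1}\Pi\psi\big)&\text{in case }-,\\
\big(f+tF\psi(q\,\cdot),\ \rho+t^{-1}\Pi(f-\psi)\big)&\text{in case }+.
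\end{cases}
\]
The extra term in case $+$ is the residue at $z'=z$, as $\gamma'$ lies inside $\gamma$. In that case we subtract $t^{-1}\Pi$ of the first component from the second. Since $\Pi(F\psi(q\,\cdot))=\rho$, the second component becomes $-t^{-1}\Pi\psi$. In both cases the map now fixes every $(f,0)$ with $Pf=0$. We may thus pass to $V\oplus V'$, where the map is
\begin{equation}\label{fin}
(\alpha,\rho)\longmapsto
\begin{cases}
\big(\alpha+tP(F\psi(q\,\cdot)),\ \rho+t^{-1}\Pi\psi\big)&\text{in case }-,\\
\big(\alpha+tP(F\psi(q\,\cdot)),\ -t^{-1}\Pi\psi\big)&\text{in case }+.
\end{cases}
\end{equation}
From now on $t=q^k\tau$.

\textbf{Step 2. Case $-$.}
Consider (\ref{Mac}) with $\x=(u^n,s^k)$ and $f=\phi$. Write $p=(z-u)^n(z-qs)^k\psi$, which identifies the polynomials of degree less than $n+k$ with $V\oplus V'$. Then
\[
p+\tau\phi\,p(q\,\cdot)=(z-u)^n(z-qs)^k\big(\psi+tF\psi(q\,\cdot)\big).
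\]
The class of this function modulo $(z-u)^n$ is encoded by $P(\psi+tF\psi(q\,\cdot))$. Its class modulo $(z-s)^k$ is encoded by $\Pi(\psi+tF\psi(q\,\cdot))=\Pi\psi+t\rho$. So $\mathcal D(\tau)$ is the determinant of (\ref{fin}) times the determinant of the map that corresponds to $(\alpha,\rho)\mapsto(\alpha,t\rho)$. That map is
\[
p\longmapsto\big(p\bmod(z-u)^n,\ \ \tau\phi\,p(q\,\cdot)\bmod(z-s)^k\big).
\]
Its determinant is the single term $J=J^*$ of (\ref{Mac}), namely $\tau^kq^{\binom k2}\phi(s)^kb^{-nk}$. Comparing the coefficients of $\tau^k$ proves the claim.

\textbf{Step 3. Case $+$.}
Consider (\ref{Mac}) with $\x=u^n$ and $f=\chi\phi/g$. By continuity we may assume that $u$ is none of the points $sq^{-j}$. Write $\alpha=\alpha_0+\dots+\alpha_{j_0}$, where $\alpha_0$ has its pole at $u$ and $\alpha_j$ has its pole at $sq^{-j}$.

The principal part of $F\psi(q\,\cdot)$ at $s/q$ is a linear function of $\psi\bmod(z-s)^k$, and hence of $\Pi\psi$. For $j\ge1$, its principal part at $sq^{-j-1}$ is a linear function of $\alpha_j$. By row operations we may therefore replace the part of (\ref{fin}) with a pole at $sq^{-j}$ by $\alpha_j$.

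The map $(\alpha,\rho)\mapsto(\alpha_1,\dots,\alpha_{j_0},\Pi\psi)$ does not depend on $t$. Its kernel consists of the functions
\[
\psi=\frac{(z-s)^k\,p(z)}{(z-u)^n(z-qs)^k},\qquad\deg p<n,
\]
so by counting dimensions it is onto. For such $\psi$,
\[
\psi+tF\psi(q\,\cdot)=\frac{(z-s)^k}{(z-u)^n(z-qs)^k}\Big(p+\tau\frac{\chi\phi}{g}\,p(q\,\cdot)\Big).
\]
It follows that $t^k\det(I+K_t)=C_1\mathcal D(\tau)$ with $C_1$ independent of $t$.

Setting $t=0$ shows that $C_1$ is the determinant of $\rho\mapsto-\Pi(\rho(\cdot/q))$ on $V'$. To compute it, replace $\beta(s,z)^k$ by $\prod_{j=1}^k\beta(s_j,z)$ with distinct $s_j$ near $s$. In the basis $(z-s_j)^{-1}$ the matrix is $-q\operatorname{Res}_{s_i}F^{-1}/(s_i-qs_j)$. Cauchy's determinant formula and the limit $s_j\to s$ give
\[
C_1=q^{k+\binom k2}\,b^{nk}\,(\chi(s)\phi(s))^{-k}.
\]
The constant term of $\det(I+K_t)$ is $C_1q^{\binom k2-k^2}E_k$, which equals $\cE_+(n;\chi)$.
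\end{proof}

\subsection{Asymptotic analysis}
For a real parameter $m$ define
\[
S_-(z)=\log\phi(z)-m\log\beta(u,z)+k\log\beta(z,s),
\]
and define $S_+$ by the same formula with $\beta(s,z)$ in place of $\beta(z,s)$. Then $zS_\pm'(z)=\ell(u,z)(m-h_\pm(z))$. So if $h'(z_c)=0$ and $m=h(z_c)$, we have
\begin{equation}\label{crit}
S'(z_c)=S''(z_c)=0,\qquad S'''(z_c)=-\ell(u,z_c)h''(z_c)/z_c .
\end{equation}
The next lemma supplies our contours. We postpone its proof to Section \ref{S4.3}.

\begin{lemma}\label{Lcirc}
Let $S=S_-$ with real $k\ge0$ and $0\le m<M$, and let $S'(z_c)=0$. Assume one of the following:
\[
\textup{(1)}\ \ k,m>0,\ z_c\in(s,u),\ S''(z_c)=0;\qquad\textup{(2)}\ \ k=0,\ z_c=s;\qquad\textup{(3)}\ \ m=0,\ z_c=u.
\]
In cases \textup{(1)} and \textup{(2)}, on the circle $\mathcal C=\{|B(z)|=B(z_c)\}$ we have
\begin{equation}\label{circ}
\re S(z)<S(z_c)\ \text{ for } z\ne z_c,\qquad \re S(z)+m\log\Big|\frac{B(z)}{B(qz)}\Big|<S(z_c)\ \text{ for all } z.
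\end{equation}
In cases \textup{(1)} and \textup{(3)}, on the circle $\mathcal C'=\{|z-s|=z_c-s\}$ we have
\begin{equation}\label{circ'}
\re S(z)>S(z_c)\ \text{ for } z\ne z_c,\qquad \re S(z)-k\log\Big|\frac{z-s}{z/q-s}\Big|>S(z_c)\ \text{ for all } z.
\end{equation}
In case \textup{(1)} we also have $S'''(z_c)>0$.
\end{lemma}

We first use the lemma to locate the critical points. Write $h_\pm=MA+kA_\pm$, where
\[
A=\frac{w(u-z)(u-qz)}{u(w-z)(w-qz)},\quad A_+=\frac{s(u-z)(u-qz)}{u(s-z)(s-qz)},\quad A_-=-\frac{s(u-z)(u-qz)}{u(z-s)(z-qs)} .
\]
The critical points are the solutions of $k/M=\kappa_\pm(z):=-A'(z)/A_\pm'(z)$. On $[0,u]$ we have $A<1$ and $A'<0$.

On $(s,u)$ the functions $A_-$ and $A_-/A$ are negative and have positive derivatives. So at a critical point of $h_-$ the number $m/M=A+\kappa_-A_-=A^2(A_-/A)'/A_-'$ lies in $(0,1)$. By Lemma \ref{Lcirc} and (\ref{crit}), every critical point is a strict local maximum, and hence there is at most one. Since $\kappa_-(s)=0$ and $\kappa_-(u)=\kappa_*$, the point $z_c$ exists for $0<k/M<\kappa_*$ and increases from $s$ to $u$.

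Both functions $\kappa_\pm$ have a double zero at $s$, and $\kappa_+$ is positive on $[0,s)$. So for small $k/M$ the function $h_+$ also has a unique critical point, and in both cases $k\asymp M(z_c-s)^2$. Using $A_\pm(z)=\frac{s}{\ell(u,s)(s-z)}+O(1)$ near $s$, we find
\begin{equation}\label{nears}
m_\pm=aM\pm2c\sqrt{kM}+O(k),\qquad\sigma_\pm\sim c\,M^{1/2}k^{-1/6}\qquad\text{as }k/M\to0 .
\end{equation}

Finally let $z_c\to u$ in case $-$. In case (3) of Lemma \ref{Lcirc} we have $S''(u)<0$, because $\ell(z,s)/z$ decreases and $\ell(w,z)/z$ increases. The equation $S''(z_c)=0$ therefore gives $m\asymp M(u-z_c)^2$. Since $d(m/M)=A_-\,d\kappa_-$ and $A_-$ has a simple zero at $u$, it follows that $\kappa_-'(u)\neq0$. Also $S'''(z_c)\asymp m(u-z_c)^{-3}$, and we obtain
\begin{equation}\label{nearu}
m_-\asymp\frac{(\kappa_*M-k)^2}{M},\qquad\sigma_-\asymp m_-^{1/3}\qquad\text{as }k/M\to\kappa_* .
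\end{equation}

\begin{proposition}\label{Pasy}
Let $\kappa_0>0$ be small enough. Assume the hypotheses of Theorem \ref{T2}\textup{(a)} in case $-$, and those of Theorem \ref{T2}\textup{(c)} in case $+$. Let $n=m_\pm\pm x_M\sigma_\pm$ be integers with $x_M\to x\in\mathbb R$. Then $\cE_-(n)\to F_2(x)$ in case $-$. In case $+$ we have $\cE_+(n;\chi)\to F_2(x)$, uniformly over $\chi=1$ and $\chi=\chi_\xi$ with $\xi\in\Gamma$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to two estimates.}
Let $\epsilon$ be the real cube root of $2/S'''(z_c)$. It is positive in case $-$ and negative in case $+$, and $\sigma=z_c/(\ell(u,z_c)|\epsilon|)$. Put $Z=(z-z_c)/\epsilon$. Up to the factor $\chi$ we have $F=e^S\beta(u,\cdot)^{m-n}$.

In each regime below we will have $\epsilon\to0$, $\epsilon^{-2}\le CM$ and $\sigma\to\infty$, and $\epsilon^4S^{(4)}\to0$ for bounded $Z$. Taylor's formula then gives
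\begin{equation}\label{loc}
F(z)/F(z_c)\to e^{Z^3/3-xZ}\quad\text{locally uniformly in }Z.
\end{equation}
We will construct contours at distance at least $c_0|\epsilon|$ from each other, each having length $O(R)$ in the disc $|z-z_c|\le R$ for every $R$. Near $z_c$, the contour $\gamma$ follows the rays $\arg Z=\pm\pi/3$ and $\gamma'$ follows the rays $\arg Z=\pm2\pi/3$. The parts of the rays with $|Z|<1$ are replaced by the short arcs of $|Z|=1$. For $|tF(z_c)|=1$ these contours will satisfy
\begin{gather}
|tF(z)|\le Ce^{-c_0|Z|^2}\ \text{ on }\gamma,\qquad|tF(z)|^{-1}\le Ce^{-c_0|Z|^2}\ \text{ on }\gamma',\label{est1}\\
|K_t(z,z')|\le Ce^{-c_0|Z|^2}\quad\text{when $z,z'$ lie on the same contour.}\label{est2}
\end{gather}

Assume this for now. In the variable $Z$ the whole kernel is bounded by $Ce^{-c_0|Z|^2}$. Its diagonal blocks are $O(\epsilon)$, and its off-diagonal blocks converge by (\ref{loc}). By Hadamard's inequality and dominated convergence in the Fredholm series, $\det(I+K_t)\to\det(I-\widehat K)$ uniformly in $t$ and $\chi$, where
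\[
\widehat K(Z,Z')=e^{Z^3/3-xZ}\int\frac{e^{-\zeta^3/3+x\zeta}}{(Z-\zeta)(Z'-\zeta)}\,\frac{d\zeta}{2\pi\ii}.
\]
Here $Z,Z'$ lie on the limit of $\gamma$ and $\zeta$ lies on the limit of $\gamma'$, both oriented upwards. To check the sign, note that in case $-$ the contour $\gamma$ runs downwards and $\gamma'$ upwards. In case $+$ both run upwards in the variable $Z$, and the minus sign is in (\ref{kernel}).

Now write $e^{-x(Z-\zeta)}/(Z-\zeta)=\int_x^\infty e^{-y(Z-\zeta)}dy$ and permute the operators cyclically. This turns $\widehat K$ into the double contour integral form of the Airy kernel on $L^2(x,\infty)$. So $\det(I-\widehat K)=F_2(x)$, and the result follows from Proposition \ref{PFred} by averaging over $t$.

It remains to construct the contours. On each contour below, the factor $(\beta(u,z)/\beta(u,z_c))^{m-n}$ is $e^{O(|Z|)}$. The function $\chi$ is bounded on $\gamma$ and bounded away from zero on $\overline{D'}$ and at $z_c$. So it suffices to prove (\ref{est1}) with $e^S$ in place of $F$.

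\textbf{Step 2. Case $-$ with $k/M$ in a compact subset of $(0,\kappa_*)$.}
Here $\epsilon\asymp M^{-1/3}$. We start from the circles $\mathcal C,\mathcal C'$ of case (1) of Lemma \ref{Lcirc}, which are externally tangent at $z_c$. For small fixed $\eta$, the function $\re S-S(z_c)$ changes sign on $|z-z_c|=\eta$ exactly six times, at angles close to the odd multiples of $\pi/6$. We may therefore replace the parts of the circles inside $|z-z_c|\le\eta$ by the prescribed rays, joined to the circles by arcs of $|z-z_c|=\eta$ on which the sign is correct. If necessary, we also move each contour slightly near its other real point, to avoid the finitely many forbidden points.

Then $\re S-S(z_c)\le C-c_0|Z|^3$ on $\gamma$, and $\re S-S(z_c)\ge c_0|Z|^3-C$ on $\gamma'$. This gives (\ref{est1}).

Let $\Theta^*$ be the supremum of $|\Theta|$ over the $2\eta$-neighbourhood of $\gamma$. Using Cauchy's estimate when $|qz-z'|\le\eta$, we get
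\begin{equation}\label{BW}
|K_t(z,z')|\le\eta^{-1}|tF(z)|\Big(1+\frac{\Theta^*}{|\Theta(qz)|}\Big)\qquad(z,z'\in\gamma).
\end{equation}
The function $|B|$ is constant on $\mathcal C$, and $n-m=o(M)$. The second inequality in (\ref{circ}) is strict on the whole circle. So for small $\eta$ it gives $|tF(z)|\Theta^*/|\Theta(qz)|\le e^{-c_0M}$ on $\gamma$. Since $|Z|^2\le CM$, this proves (\ref{est2}) on $\gamma$. The proof on $\gamma'$ is the same, with (\ref{circ'}) in place of (\ref{circ}).

\textbf{Step 3. Cases $\pm$ with $k/M\le\kappa_0$.}
Put $\delta=z_c-s$ and $z=s+\delta U$, and recall that $k\asymp M\delta^2$. The function $M^{-1}(S(z)-k\log(z-s))$ is holomorphic and uniformly bounded near $s$. Its first two derivatives at $z_c$ are determined by (\ref{crit}). Hence, for $z$ in a fixed neighbourhood of $s$,
\begin{equation}\label{model2}
S(z)-S(z_c)=k\big[H(U)+O(|\delta|\,|U-1|^3)\big],\qquad H(U)=\log U-(U-1)+\tfrac12(U-1)^2 .
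\end{equation}
In particular $|\epsilon|\asymp|\delta|k^{-1/3}$. We have $H(U)\sim(U-1)^3/3$ near $1$, and
\[
\re H(e^{\ii\theta})=(1-\cos\theta)^2,\qquad\re H(1+\ii y)=\tfrac12\log(1+y^2)-\tfrac12y^2 .
\]

Let $\mathcal C$ be the circle of case (2) of Lemma \ref{Lcirc}, which passes through $s$. In the $U$-plane take $\gamma'$ to be the unit circle. For $\gamma$ take the segment $[1-10\ii,1+10\ii]$, join its ends to $\mathcal C$ by short horizontal segments, and close it along the long arc of $\mathcal C$. Modify both curves near $U=1$ as in Step 2, using $H$ in place of $S$, and move $\gamma$ off the forbidden points. Then $\gamma'$ lies outside $\gamma$ if $\delta>0$ and inside $\gamma$ if $\delta<0$, as required.

Fix a small $\eta$, and then take $\kappa_0$ small. On the part of $\gamma$ where $|z-s|\le\eta$, the error in (\ref{model2}) is absorbed by the main term, and
\[
\re S(z)-S(z_c)\le C-c_0k\min(|U-1|^3,|U-1|^2)\le C-c_0|Z|^2 .
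\]
The opposite bound holds on $\gamma'$. On the rest of $\gamma$, the function $M^{-1}(\re S-S(z_c))$ converges uniformly as $k/M\to0$ to its value in case (2), because $(k/M)\log|\delta|\to0$. It is thus at most $-c_0$ there, by (\ref{circ}). This proves (\ref{est1}).

The bound (\ref{est2}) on $\gamma$ follows from (\ref{BW}) and case (2) of (\ref{circ}), as in Step 2. The factors with exponent $k$, including those in $\Theta$, contribute at most $(C/|\delta|)^{k}$, which is absorbed by $e^{-c_0M}$ when $\kappa_0$ is small. For $z,z'\in\gamma'$ we have $|z/q-z'|\ge c_0$ and $|\Theta_1(z')|\le|\Theta_1(z/q)|$. So there (\ref{est2}) follows from (\ref{est1}).

\textbf{Step 4. Case $-$ with $k/M$ close to $\kappa_*$.}
Put $\delta=z_c-u<0$ and $z=u+\delta U$. Then $m\asymp M\delta^2$, and $m\to\infty$ by (\ref{nearu}). In the same way as (\ref{model2}) we get
\[
S(z_c)-S(z)=m\big[H(U)+O(|\delta|\,|U-1|^3)\big].
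\]
We repeat Step 3 with $(-S,m,\gamma',\gamma)$ in place of $(S,k,\gamma,\gamma')$. Thus $\gamma$ is the modified unit circle in the $U$-plane, while $\gamma'$ is closed along the circle $\mathcal C'$ of case (3) of Lemma \ref{Lcirc}, on which we use (\ref{circ'}). The factor $(\beta(u,z)/\beta(u,z_c))^{m-n}$ is still $e^{O(|Z|)}$, since $|U|$ is bounded below on the contours and $\sigma|U-1|\asymp|Z|$.
\end{proof}

\subsection{Proof of Lemma \ref{Lcirc}}\label{S4.3}
We map each circle to the imaginary axis by a real M\"obius coordinate $\y$ with $\y(z_c)=\infty$. In this coordinate $\pm(S(z)-S(z_c))=\int\N(y)(y-\y)^{-1}dy$ for a step function $\N$. At $\y=\ii\eta$ the real part of this integral is
\[
\mathcal I_\eta(\N)=\int_0^\infty\big(\N(y)-\N(-y)\big)\frac{y\,dy}{y^2+\eta^2}.
\]
In case (1) the double critical point gives $\int\N=\int y\N=0$. We will repeatedly use the following fact.

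\smallskip
\noindent$(*)$ If $\N\not\equiv0$ is non-positive before a point $y_*$ and non-negative after it, and $\varphi$ is strictly decreasing on an interval containing $y_*$ and the support of $\N$, then $\int\N\varphi<\varphi(y_*)\int\N$.
\smallskip

\textbf{The circle $\mathcal C$.}
Let $\y(z)=(B(z)+B(z_c))/(B(z)-B(z_c))$. This map is increasing, with $\y(u)=-1$ and $\y(w)=1$. Put $y_0=\y(0)$, $y_\infty=\y(\infty)$ and $p=\y(qz_c)$, so that
\[
1<\y(w/q)<y_\infty<y_0<\y(qs)\le p .
\]
Division by $q$ becomes the M\"obius map with pole $p$ and fixed points $y_0,y_\infty$, that is,
\[
T(y)=\frac{(p-y_0-y_\infty)y+y_0y_\infty}{p-y}.
\]
The step function of $S-S(z_c)$ is
\[
\N=m\mathbf 1_{[-1,T(-1)]}-M\mathbf 1_{[1,T(1)]}+k\mathbf 1_{[\y(qs),\y(s)]},
\]
where the last term is absent in case (2). We have $m<M$ and $-1<T(-1)<T(1)$. So $\N(y)-\N(-y)$ is non-positive and not identically zero on $(0,y_0)$, and non-negative on $(y_0,\infty)$. In case (2) this gives $\mathcal I_\eta(\N)<0$ at once. In case (1) it gives the same by $(*)$, applied to $y(\N(y)-\N(-y))$ and $\varphi=(y^2+\eta^2)^{-1}$. This is the first inequality in (\ref{circ}).

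In case (1) we also have $\int y^2\N=\int(y-1)(y-y_0)\N>0$, since the last integrand is non-negative. As $S-S(z_c)\sim-\y^{-3}\int y^2\N$ and $\y\to-\infty$ when $z\downarrow z_c$, we get $S'''(z_c)>0$.

The second inequality in (\ref{circ}) says that
\begin{equation}\label{need}
\mathcal I_\eta(\widetilde\N)<m\log\frac{p+1}{p-1},\qquad\text{where}\quad\widetilde\N=-(M-m)\mathbf 1_{[1,T(1)]}+k\mathbf 1_{[\y(qs),\y(s)]}.
\end{equation}
This is clear in case (2). In case (1) put $\varrho=(p-y_0)(p-y_\infty)$, so that $0<\varrho<(p-1)^2$. From $\int\N=\int y\N=0$ we get
\begin{align*}
\int\widetilde\N&=m\big(T(1)-T(-1)-2\big)=2m\Big(\frac{\varrho}{p^2-1}-1\Big)<0,\\
\int y\widetilde\N&=\frac m2\big(T(1)^2-T(-1)^2\big)=\frac{2m\varrho\,(p-y_0-y_\infty+p\,y_0y_\infty)}{(p^2-1)^2}<\frac{2m(1+y_0^2)}p .
\end{align*}
If $|\eta|\le1$, then $y/(y^2+\eta^2)$ decreases on $[1,\infty)$, and $(*)$ gives $\mathcal I_\eta(\widetilde\N)<0$. If $|\eta|\ge1$, then $(*)$ applied to $y\widetilde\N$ gives
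\[
\mathcal I_\eta(\widetilde\N)<\frac{\int y\widetilde\N}{y_0^2+\eta^2}<\frac{2m}p<m\log\frac{p+1}{p-1}.
\]
This proves (\ref{need}).

\textbf{The circle $\mathcal C'$.}
Let $R=z_c-s$, $\theta=(1-q)s/R$ and $\y(z)=(z-s+R)/(z-s-R)$. This map is decreasing, with $\y(s)=-1$, $\y(qs)=\frac{\theta-1}{\theta+1}$, and $\y>1$ on $(z_c,\infty)$. The step function of $S(z_c)-S$ is
\[
\N=k\mathbf 1_{[-1,\y(qs)]}+\widetilde\N,\qquad\widetilde\N=-M\mathbf 1_{[\y(w/q),\y(w)]}+m\mathbf 1_{[\y(u/q),\y(u)]},
\]
where the last term is absent in case (3). Since $m<M$, the function $\widetilde\N$ is non-positive before $y_*=\y(w)>1$ and non-negative after it. For $y>0$ we have $\N(y)-\N(-y)=-k\mathbf 1_{[|\y(qs)|,1]}+\widetilde\N$, which has the same property. The first inequality in (\ref{circ'}) follows as before.

The second inequality says that $\mathcal I_\eta(\widetilde\N)<k\log\frac{1+\theta}q$, which is clear in case (3). In case (1),
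\[
\int\widetilde\N=-k(1+\y(qs))<0,\qquad\int y\widetilde\N=\frac k2\big(1-\y(qs)^2\big)=\frac{2k\theta}{(1+\theta)^2}.
\]
By $(*)$ we get $\mathcal I_\eta(\widetilde\N)<0$ for $|\eta|\le1$, and $\mathcal I_\eta(\widetilde\N)<k\theta/(1+\theta)^2<k\log(1+\theta)$ for $|\eta|\ge1$. \qed

\section{Proofs of the main results}\label{S5}

We first deduce Theorem \ref{T2} from Propositions \ref{Psand} and \ref{Pasy}. Theorem \ref{T1} is independent of these propositions and rests on (\ref{gen}).

\subsection{Proof of Theorem \ref{T2}}
Fix $x\in\mathbb R$. The right side of (\ref{sand-}), summed over all $n$, is bounded by a constant, while $\sigma_-\to\infty$. So there are integers $n_1\le m_--x\sigma_--1$ and $n_2\ge m_--x\sigma_-$, both within $\sqrt{\sigma_-}+2$ of $m_--x\sigma_-$, at which that right side is $O(\sigma_-^{-1/2})$. Proposition \ref{Pasy} gives $\PP(Y_1^k>n_i)\to F_2(x)$ for $i=1,2$. Part (a) follows by monotonicity in $n$.

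The substitution (\ref{mirror}) turns $\kappa_*$ into $1/\kappa_*$ and $h_-(1/z)$ into $h_0(z)$, because $\ell(x,y)=\ell(y^{-1},x^{-1})$. It therefore turns $m_-,\sigma_-$ into $m_0,\sigma_0$. The hypotheses of (a) become $M\to\infty$ and $(k-\kappa_*M)/\sqrt k\to\infty$, and these hold under the hypotheses of (b). So Proposition \ref{Pasy} applies to $\cE_0$, and (b) follows from (\ref{sand0}) by the argument just given.

For (c) take $n=\lfloor m_++x\sigma_+\rfloor$, which exceeds $k$ if $\kappa_0$ is small. By Proposition \ref{Pasy}, the right side of (\ref{sand+}) converges to
\[
\frac{F_2(x)}{q-1}\oint_\Gamma\frac{d\xi}{2\pi\ii\,\xi}=0 .
\]
Hence $\PP(Y_k^k\le n)$ has the same limit as $\cE_+(n;1)$, namely $F_2(x)$. \qed

\subsection{Proof of Theorem \ref{T1}}
As in \cite{Gor,GL}, we identify the limit through the sums of the rows of the array. Call a random interlacing array \emph{Gibbs} if, given its top row, it is uniformly distributed. We use two known results.
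\begin{itemize}
\item \cite[Proposition 6.7]{D}. Consider interlacing integer arrays of fixed depth with strictly increasing rows, which are distributed, given the top row, according to fixed positive six-vertex weights. Suppose that they converge weakly after centering and division by a scale tending to infinity. If in the limit almost surely no three entries of the top row coincide, then the limit is Gibbs.
\item \cite[Proposition 6]{Gor}. If the increments of the row sums of a Gibbs array are independent standard Gaussians, then the array is the GUE-corners process.
\end{itemize}
By Lemma \ref{Lproj}, the law of $Y$ given $Y^k$ is proportional to $W(Y)$, so $Y$ is an array of the first kind (see also \cite[Section 7]{D}). Write $\widehat Y^j_i=(Y_i^j-aM)/(c\sqrt M)$.

\textbf{Step 1. Row sums.}
Let $D_j=|Y^j|-|Y^{j-1}|$. The edge below $(j,y)$ is empty exactly when $\#\{i:Y^j_i\ge y\}-\#\{i:Y^{j-1}_i\ge y\}=1$, so column $j$ has $D_j$ such edges. All but at most $2j$ vertices of that column have type $(0,1;0,1)$ or $(1,1;1,1)$. Hence, with $x_j=\beta(u,z_j)$,
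\begin{equation}\label{Wz}
W_{\mathbf z}(Y)=\prod_jx_j^{D_j}\times\big(\text{a bounded number of factors }q,\ x_j^{\pm1},\ 1-x_j,\ 1-qx_j\big).
\end{equation}
For real $\theta_j$ choose $z_j$ near $s$ with $x_j=b\,e^{\theta_j/(c\sqrt M)}$. Since $d\log\phi/d\log\beta(u,\cdot)=MA$, Taylor's formula gives
\[
\log\frac{\phi(z_j)}{\phi(s)}=\frac{a\sqrt M}{c}\,\theta_j+\frac{\theta_j^2}2+o(1).
\]
By (\ref{gen}) and (\ref{Wz}), the joint Laplace transform of the variables $(D_j-aM)/(c\sqrt M)$ converges to $\prod_je^{\theta_j^2/2}$. So they converge to independent standard Gaussians.

\textbf{Step 2. Induction on $k$.}
The case $k=1$ is contained in Step 1. Assume the theorem for $k-1$. Given all other entries, $Y_1^{k-1}$ ranges over an integer interval that starts at $Y_1^k$ and ends no later than $Y^k_2$. By (\ref{Wz}) its values have comparable probabilities. So with conditional probability at least $c_0$, which may depend on $k$,
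\[
\widehat Y_1^{k-1}\le\tfrac34\widehat Y_1^k+\tfrac14\widehat Y_2^k\le\tfrac12\widehat Y_1^k+\tfrac1{2k}\textstyle\sum_i\widehat Y_i^k .
\]
Both $\widehat Y_1^{k-1}$ and $\sum_i\widehat Y_i^k$ are tight, so $\widehat Y_1^k$ is tight from below. As it is the smallest entry of a row whose sum is tight, the whole array is tight.

In any subsequential limit, row $k-1$ has distinct entries by the induction hypothesis. By interlacing, no three entries of row $k$ coincide. The two cited results and Step 1 identify the limit as the GUE-corners process. \qed

\subsection{Proof of Corollary \ref{C}}
For (i) it suffices to consider sequences along which $k$ is constant or tends to infinity. If $k$ is constant, use Theorem \ref{T1}, (\ref{nears}) and the fact that $-\lambda_1^k$ and $\lambda^k_k$ have the same law. If $k\to\infty$, use Theorem \ref{T2} and the convergence of $\Lambda_k$ to $F_2$ \cite{TW}. All the limit laws are continuous, so weak convergence implies convergence in Kolmogorov distance.

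For (ii), conservation of paths gives the following.
\begin{itemize}
\item $Y_1^k>n$ if and only if all vertices of $[1,k]\times[1,n]$ have type $(0,1;0,1)$.
\item $X^k>n$ if and only if all vertices of $(k,\infty)\times[1,n]$ have type $(0,0;0,0)$.
\item $Y_k^k\le n$ if and only if all vertices of $[1,k]\times(n,\infty)$ have type $(1,1;1,1)$.
\end{itemize}
A compact subset of one of the three regions is covered by finitely many such sets whose rescaled corners $(k/M,n/M)$ lie in the same region. Each of these sets is frozen with probability tending to $1$ by Theorem \ref{T2}. The expansion of $\mathfrak y_\pm$ is (\ref{nears}). \qed

\begin{thebibliography}{99}

\bibitem{Agg} A. Aggarwal, \emph{Arctic boundaries of the ice model on three-bundle domains}, Invent. Math. \textbf{220} (2020).

\bibitem{Bor} A. Borodin, \emph{Stochastic higher spin six vertex model and Macdonald measures}, J. Math. Phys. \textbf{59} (2018).

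\bibitem{BCG} A. Borodin, I. Corwin and V. Gorin, \emph{Stochastic six-vertex model}, Duke Math. J. \textbf{165} (2016), 563--624.

\bibitem{BO} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{37} (2000).

\bibitem{BP} A. Borodin and L. Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. \textbf{24} (2018).

\bibitem{CP} F. Colomo and A. G. Pronko, \emph{The arctic curve of the domain-wall six-vertex model}, arXiv:0907.1264.

\bibitem{CS} F. Colomo and A. Sportiello, \emph{Arctic curves of the six-vertex model on generic domains: the Tangent Method}, arXiv:1605.01388.

\bibitem{D} E. Dimitrov, \emph{Six-vertex models and the GUE-corners process}, Int. Math. Res. Not. (2020). Numbering refers to arXiv:1610.06893.

\bibitem{DR} E. Dimitrov and M. Rychnovsky, \emph{GUE corners process in boundary-weighed six-vertex models}, arXiv:2005.06836.

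\bibitem{Gor} V. Gorin, \emph{From alternating sign matrices to the Gaussian Unitary Ensemble}, Comm. Math. Phys. \textbf{332} (2014).

\bibitem{GL} V. Gorin and K. Liechty, \emph{Boundary statistics for the six-vertex model with DWBC}, arXiv:2310.12735.

\bibitem{GN} V. Gorin and M. Nicoletti, \emph{Six-vertex model and random matrix distributions}, arXiv:2309.12495.

\bibitem{LZ} Y. Liao and J. Zhang, \emph{Arctic edge fluctuations of the domain-wall six-vertex model}, arXiv:2612.09921.

\bibitem{MV} M. Mucciconi and A. Vijay, \emph{Arctic curves of the six-vertex model with domain-wall boundary conditions via the tangent method}, arXiv:2612.40485.

\bibitem{Sch} G. M. Sch\"utz, \emph{Duality relations for asymmetric exclusion processes}, J. Stat. Phys. \textbf{86} (1997).

\bibitem{TW} C. A. Tracy and H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994).

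\bibitem{Wal} J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, AMS Colloquium Publications, vol. 20.

\end{thebibliography}

\end{document}
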